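\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{bm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=1.3in,right=1.3in,top=1in,bottom=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\T}{\mathrm{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}{Definition}[section]
\newtheorem{prob}[defn]{Problem}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Extremal affine subspaces]{Extremal affine subspaces and the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem, conjectured by Kleinbock and proved by Huang and by Simmons, that an affine subspace of $\R^n$ is extremal exactly when its defining matrix has diophantine exponent at most $n$. The proof also yields the dual exponent of almost every point on an arbitrary affine subspace, and a necessary and sufficient condition for the subspace to be of Groshev type for convergence. The only tools are Dirichlet's box principle and the Borel-Cantelli lemma.
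\end{abstract}
\maketitle

\tableofcontents

\section{Diophantine exponents and extremal subspaces}\label{Intro}

\subsection{Dirichlet's theorem and diophantine exponents}

We write vectors as rows and in bold type. The supremum norm is denoted by $|\cdot|$, and the distance to the nearest integer vector in this norm by $\|\cdot\|$. For $\tau>0$ put
$$
\mS_n(\tau):=\left\{\bm{y}\in\R^n: \|q\bm{y}\|<q^{-\tau}\text{ for infinitely many }q\in\N\right\}.
$$
By Dirichlet's theorem $\mS_n(1/n)$ is all of $\R^n$, whereas $\mS_n(\tau)$ is a null set as soon as $\tau>1/n$. The quality of approximation to an individual point, or more generally to a matrix, is recorded by an exponent.

\begin{defn}
For a real matrix $M$, the \emph{diophantine exponent} $\omega(M)$ is the supremum of those $w$ for which the inequality $\|M\bm{q}^\T\|<|\bm{q}|^{-w}$ has infinitely many solutions in integer vectors $\bm{q}$.
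\end{defn}

A point $\bm{y}\in\R^n$ thus has a \emph{dual exponent} $\omega(\bm{y})$, which concerns the numbers $\|\bm{y}\cdot\bm{u}\|$ with $\bm{u}\in\Z^n$, and a \emph{simultaneous exponent} $\sigma(\bm{y}):=\omega(\bm{y}^\T)$, which concerns the numbers $\|q\bm{y}\|$. Dirichlet's theorem gives $\omega(\bm{y})\ge n$ and $\sigma(\bm{y})\ge1/n$. A classical result of Khintchine, proved again in Lemma \ref{Transference}, says that if one of these two inequalities is strict then so is the other.

\subsection{Extremal affine subspaces}

\begin{defn}
A submanifold $\mathcal{M}$ of $\R^n$ is \emph{extremal} if, for each $\tau>1/n$, the set $\mS_n(\tau)\cap\mathcal{M}$ is null for the induced Lebesgue measure on $\mathcal{M}$. When $\mathcal{M}$ is a point, this measure is the unit mass.
\end{defn}

Nondegenerate manifolds are extremal by a 1998 theorem of Kleinbock and Margulis \cite{KM98}. Five years later Kleinbock \cite{Kle03} showed that the extremality of a connected analytic manifold depends only on its affine span. What remains is to decide which proper affine subspaces are extremal. After a permutation of coordinates, such a subspace takes the form
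\begin{equation}\label{Subspace}
\mL=\left\{\bm{y}(\bm{x}):\bm{x}\in\R^d\right\},\qquad
\bm{y}(\bm{x}):=(\bm{x},\widetilde{\bm{x}}A),\qquad \widetilde{\bm{x}}:=(1,\bm{x}),
\end{equation}
where $d\ge0$, $m=n-d\ge1$ and $A\in\R^{(d+1)\times m}$.

Sufficient conditions were found for lines by Schmidt \cite{Sch64} in 1964, and for lines through the origin by Beresnevich, Bernik, Dickinson, and Dodson \cite{BBDD00} and by Kovalevskaya \cite{Kov00} in 2000. Kleinbock \cite{Kle03,Kle08} obtained the criterion below when the rows of $A$ are rational multiples of a single row, or the columns of a single column, and asked whether it always holds. That it does is the first main theorem of Huang's paper \cite[Theorem 1.1]{Hua24}, and our purpose is to give a simpler proof of it.

\begin{thm}\label{Extremal}
For every affine subspace $\mL$ of the form \eqref{Subspace},
$$
\mL\text{ is extremal}\iff\omega(A)\le n.
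$$
\end{thm}

We know of two earlier proofs. Huang counts the rational points near $\mL$ by means of the Fej\'er kernel and the dual form of Huxley's multidimensional large sieve inequality \cite{Hux68}. The other proof starts from Kleinbock's criterion in terms of higher order exponents of $A$, which rests on quantitative nondivergence in the space of lattices, and then shows that those exponents can be discarded. As reported in \cite{Hua24}, this was done by Simmons in an unpublished note, and a similar argument occurs in the work of Shah and Yang \cite{SY24}.

Here we need neither Fourier analysis nor dynamics, and we do not count rational points. We pass to dual approximation, where it turns out to be enough to add up the measures of the solution sets of the individual inequalities. This leads to the sum of the reciprocals of $\|A\bm{q}^\T\|$, which one application of the box principle bounds with no loss in the exponent (Lemma \ref{Reciprocals}).

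\subsection{The dual exponent of an affine subspace}

Theorem \ref{Extremal} will be deduced from the following formula.

\begin{thm}\label{Exponent}
Let $\mL$ be given by \eqref{Subspace}. Then
$$
\omega(\bm{y})\ge\max\{n,\omega(A)\}
$$
for all $\bm{y}\in\mL$, with equality for almost all $\bm{y}\in\mL$.
\end{thm}

The inequality is an observation of Kleinbock \cite[Lemma 5.4]{Kle08}, whose argument we repeat in \S\ref{ProofExponent}. He proved the equality for the special matrices described above \cite[Theorem 0.4]{Kle08} and posed the general case as a question.

\begin{rem}
The closest precedent for our proof is the treatment of lines through the origin in \cite{BBDD00}, followed in \cite[Proposition 4.7]{Kle03}. The plan of applying the Borel-Cantelli lemma directly to the dual inequalities comes from there. Remark \ref{Spacing} explains what makes it work for all subspaces. Another elementary argument, based on packing, is due to Moshchevitin \cite{Mos11}. It passes from a badly approximable point or subspace inside $\mL$ to almost all points of $\mL$, so its hypothesis is of a different kind from a bound on $\omega(A)$.
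\end{rem}

\begin{rem}
Huang's counting estimates have other consequences, notably Khintchine and Jarn\'ik type theorems for simultaneous approximation. We do not reprove those estimates or those further theorems.
\end{rem}

\section{A Groshev type theorem}\label{GroshevSection}

Our argument applies equally well when powers are replaced by general approximation functions.

\begin{defn}
A submanifold $\mathcal{M}$ of $\R^n$ is of \emph{Groshev type for convergence} if, whenever $\psi:\N\to\R_{>0}$ is non-increasing and $\sum_{h}h^{n-1}\psi(h)<\infty$, the inequality
\begin{equation}\label{DualIneq}
\|\bm{y}\cdot\bm{u}\|<\psi(|\bm{u}|)
\end{equation}
has only finitely many nonzero solutions $\bm{u}\in\Z^n$ for almost all $\bm{y}\in\mathcal{M}$.
\end{defn}

In 2002 Beresnevich, Bernik, Kleinbock, and Margulis \cite[\S6.5]{BBKM02} asked which affine subspaces have this property. Lines through the origin with $\omega(A)<n$ have it by \cite{BBDD00}. Ghosh \cite{Gho11} established it in any dimension, assuming that $\omega(A)$ and all the higher order exponents of $A$ are less than $n$. Huang \cite[Problem 5.3]{Hua24} asked for the Groshev type theory under the single condition $\omega(A)<n$. On the convergence side we obtain an exact criterion, which also covers the boundary case $\omega(A)=n$.

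\begin{thm}\label{Groshev}
Let $\mL$ be given by \eqref{Subspace} with $d\ge1$. Then $\mL$ is of Groshev type for convergence if and only if
\begin{equation}\label{Critical}
\inf_{\bm{q}\in\Z^m\setminus\{\bm{0}\}}|\bm{q}|^n\|A\bm{q}^\T\|>0.
\end{equation}
\end{thm}

\begin{rem}
Shah and Yang \cite[Theorem 1.1]{SY24} showed that the same condition \eqref{Critical} characterizes the absence of escape of mass for expanding translates of a piece of $\mL$ in the space of lattices.
\end{rem}

\section{Small linear forms on affine subspaces}\label{Estimate}

\subsection{The main estimate}

In this section $d\ge1$. Fix a cube $\mB=[-R,R]^d$ with $R\ge1$, and let $\mu_d$ be Lebesgue measure on $\R^d$. For $H\ge1$ and $\eta>0$ define
$$
\mE(H,\eta):=\left\{\bm{x}\in\mB:\|\bm{y}(\bm{x})\cdot\bm{u}\|<\eta\text{ for some }\bm{u}\in\Z^n\text{ with }0<|\bm{u}|\le H\right\}.
$$

\begin{thm}\label{Measure}
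Suppose that $w\ge n$, $c>0$ and
\begin{equation}\label{Bad}
\|A\bm{q}^\T\|\ge c|\bm{q}|^{-w}\quad\text{for all nonzero }\bm{q}\in\Z^m.
\end{equation}
Then
$$
\mu_d(\mE(H,\eta))\ll\eta H^w,
$$
where the implied constant depends only on $A$, $R$, $c$ and $w$.
\end{thm}

\subsection{Two preliminary lemmata}

The first lemma is the heart of the paper.

\begin{lem}\label{Reciprocals}
If \eqref{Bad} holds with some $w>m$, then for $H\ge1$
$$
\sum_{\substack{\bm{q}\in\Z^m\\0<|\bm{q}|\le H}}\frac1{\|A\bm{q}^\T\|}\ll H^w.
$$
\end{lem}

\begin{proof}
List the integer points of $[-H,H]^m$ as $\bm{q}_0=\bm{0},\bm{q}_1,\bm{q}_2,\ldots$ in such a way that $\|A\bm{q}_k^\T\|$ is non-decreasing. Given an index $k\ge1$, cut $[-H,H]^m$ into $\lfloor k^{1/m}\rfloor^m\le k$ equal cubes. Their side is at most $4Hk^{-1/m}$. Two of the points $\bm{q}_0,\ldots,\bm{q}_k$, say $\bm{q}_i$ and $\bm{q}_j$, lie in the same cube. By \eqref{Bad} and the triangle inequality,
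$$
c\left(4Hk^{-1/m}\right)^{-w}\le\|A(\bm{q}_i-\bm{q}_j)^\T\|\le2\|A\bm{q}_k^\T\|.
$$
The sum is therefore at most $2c^{-1}(4H)^w\sum_{k\ge1}k^{-w/m}$, and this series converges because $w>m$.
\end{proof}

\begin{rem}\label{Spacing}
The customary use of \eqref{Bad} is to say that the points $A\bm{q}^\T$ with $|\bm{q}|\le H$ are well spaced modulo $1$. This is also how the hypothesis enters the large sieve in \cite{Hua24}. If $A$ has only one nonzero row, as for a line through the origin, the points lie on a circle and their spacing bounds the sum by $O(H^w\log 2H)$. On a torus of dimension $d+1$ it gives only $O(H^{w+md/(d+1)})$, which is too weak. We have applied the same familiar differencing device on the other side: the \emph{integer vectors} $\bm{q}$ for which $\|A\bm{q}^\T\|$ is small are far apart in $\Z^m$. The number of rows of $A$ then plays no role.
\end{rem}

The second lemma is the standard bound for the volume of a slab.

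\begin{lem}\label{Slab}
For $\eta>0$ and nonzero $\bm{v}\in\R^{d+1}$,
$$
\mu_d\left(\{\bm{x}\in\mB:|\widetilde{\bm{x}}\cdot\bm{v}|<\eta\}\right)\le2d(2R)^d\frac{\eta}{|\bm{v}|}.
$$
\end{lem}

\begin{proof}
The bound is trivial unless $\eta<|\bm{v}|/2$ and the set is nonempty. In that case, writing $\bm{v}=(v_0,\bm{v}')$, we have $|v_0|<|\bm{v}|/2+dR|\bm{v}'|$. As $|\bm{v}|$ equals either $|v_0|$ or $|\bm{v}'|$, it follows that $|v_i|\ge|\bm{v}|/(2dR)$ for some $i\ge1$. Once the other coordinates of $\bm{x}$ are fixed, $x_i$ is confined to an interval of length $2\eta/|v_i|\le4dR\eta/|\bm{v}|$. Now integrate over the other coordinates.
\end{proof}

\subsection{Proof of Theorem \ref{Measure}}

For $\bm{p}=(p_0,\bm{p}')\in\Z\times\Z^d$ and $\bm{q}\in\Z^m$ we have the identity
\begin{equation}\label{Identity}
p_0+\bm{y}(\bm{x})\cdot(\bm{p}',\bm{q})=\widetilde{\bm{x}}\cdot\bm{v},\qquad\text{where }\bm{v}=\bm{p}+\bm{q}A^\T.
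\end{equation}
We may assume that $\eta\le1$. Let $\bm{x}\in\mE(H,\eta)$, let $\bm{u}=(\bm{p}',\bm{q})$ be as in the definition of this set, and choose $p_0$ so that \eqref{Identity} is less than $\eta$ in absolute value. Then $|p_0|\ll H$, and so $|\bm{v}|\le CH$ for a constant $C=C(A,R)$. Also $\bm{v}\neq\bm{0}$: this follows from \eqref{Bad} if $\bm{q}\ne\bm{0}$, and from $\bm{p}'\neq\bm{0}$ if $\bm{q}=\bm{0}$. Hence, by Lemma \ref{Slab},
\begin{equation}\label{Union}
\mu_d(\mE(H,\eta))\ll\eta\sum_{|\bm{q}|\le H}\ \sum_{\substack{\bm{v}\in\Z^{d+1}+\bm{q}A^\T\\0<|\bm{v}|\le CH}}\frac1{|\bm{v}|}.
\end{equation}

The inner sum has at most one term with $|\bm{v}|<1/2$. Such a term can occur only when $\bm{q}\neq\bm{0}$, and it equals $1/\|A\bm{q}^\T\|$. For each $j\in\N$, any translate of $\Z^{d+1}$ has $O(j^d)$ points with $j-\frac12\le|\bm{v}|<j+\frac12$. So the remaining terms contribute $\ll\sum_{j\le CH+1}j^{d-1}\ll H^d$. Since $w\ge n=m+d>m$, Lemma \ref{Reciprocals} and \eqref{Union} give
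$$
\mu_d(\mE(H,\eta))\ll\eta\Bigg(\sum_{0<|\bm{q}|\le H}\frac1{\|A\bm{q}^\T\|}+H^{m+d}\Bigg)\ll\eta H^w,
$$
as required.\qed

\section{Approximation on affine subspaces}\label{Deductions}

Two immediate consequences of the definition of $\omega(M)$ will be used. If $\|M\bm{q}^\T\|=0$ for some nonzero integer vector $\bm{q}$, then the multiples of $\bm{q}$ show that $\omega(M)=\infty$. Also, given $w>0$, we have $\omega(M)\ge w$ provided that the system
\begin{equation}\label{Test}
0<|\bm{q}|\ll X,\qquad\|M\bm{q}^\T\|\ll X^{-w}
\end{equation}
has an integer solution for arbitrarily large $X$, with fixed implied constants. Indeed, either infinitely many different $\bm{q}$ arise, each with $\|M\bm{q}^\T\|\ll|\bm{q}|^{-w}$, or one of them has $\|M\bm{q}^\T\|=0$.

\subsection{Proof of Theorem \ref{Exponent} modulo Theorem \ref{Measure}}\label{ProofExponent}

Given a nonzero $\bm{q}\in\Z^m$, choose $\bm{p}=(p_0,\bm{p}')\in\Z^{d+1}$ nearest to $-\bm{q}A^\T$ and put $\bm{u}(\bm{q}):=(\bm{p}',\bm{q})$. By \eqref{Identity}, for every $\bm{x}\in\R^d$,
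\begin{equation}\label{Lift}
|\bm{q}|\le|\bm{u}(\bm{q})|\ll|\bm{q}|,\qquad
\|\bm{y}(\bm{x})\cdot\bm{u}(\bm{q})\|\le(d+1)|\widetilde{\bm{x}}|\,\|A\bm{q}^\T\|.
\end{equation}
Thus $\omega(\bm{y}(\bm{x}))\ge\omega(A)$. Together with Dirichlet's theorem this proves the inequality.

Equality is clear if $\omega(A)=\infty$, and also if $d=0$, since then the only point of $\mL$ is the row vector $A$. Otherwise take $w'>w>\max\{n,\omega(A)\}$. Only finitely many nonzero $\bm{q}$ satisfy $\|A\bm{q}^\T\|<|\bm{q}|^{-w}$, and none has $\|A\bm{q}^\T\|=0$. So \eqref{Bad} holds for some $c>0$, and Theorem \ref{Measure} yields
$$
\sum_{k\ge0}\mu_d\big(\mE(2^{k+1},2^{-kw'})\big)\ll\sum_{k\ge0}2^{-k(w'-w)}<\infty.
$$
If $\bm{x}\in\mB$ and $\|\bm{y}(\bm{x})\cdot\bm{u}\|<|\bm{u}|^{-w'}$ with $2^k\le|\bm{u}|<2^{k+1}$, then $\bm{x}$ lies in the $k$th of these sets. By the Borel-Cantelli lemma, $\omega(\bm{y}(\bm{x}))\le w'$ for almost all $\bm{x}\in\mB$. Let $R\to\infty$ and $w'\to\max\{n,\omega(A)\}$ along sequences. The theorem follows, because the measure on $\mL$ is a constant multiple of the image of $\mu_d$.\qed

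\subsection{A transference lemma via the box principle}

The next lemma is part of Khintchine's transference principle (see \cite[Chapter V]{Cas57}). We include a version of the classical argument so that the proof of Theorem \ref{Extremal} is self-contained.

\begin{lem}[Khintchine]\label{Transference}
For $\bm{y}\in\R^n$, we have $\sigma(\bm{y})>1/n$ if and only if $\omega(\bm{y})>n$.
\end{lem}

\begin{proof}
Suppose that $\sigma(\bm{y})>\tau>1/n$. Then $|q\bm{y}-\bm{a}|<q^{-\tau}$ for arbitrarily large $q\in\N$ and suitable $\bm{a}\in\Z^n$. The cube $[0,q^{1/n}]^n$ contains more than $q$ integer points, so two of them have the same scalar product with $\bm{a}$ modulo $q$. Their difference $\bm{u}$ satisfies
$$
0<|\bm{u}|\le q^{1/n},\qquad
\|\bm{y}\cdot\bm{u}\|\le|(\bm{y}-\bm{a}/q)\cdot\bm{u}|\le nq^{1/n-1-\tau}.
$$
By \eqref{Test} with $X=q^{1/n}$, we get $\omega(\bm{y})\ge n+n\tau-1>n$.

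Conversely, suppose that $\omega(\bm{y})>w>n$. Then there are $(u_0,\bm{u})\in\Z\times\Z^n$ with $H=|\bm{u}|$ arbitrarily large and $|u_0+\bm{y}\cdot\bm{u}|<H^{-w}$. Relabel the coordinates so that $|u_n|=H$, and put $N=\lfloor H^{w/n}\rfloor$ and $Q=HN^{n-1}$. To each integer $t\in[0,Q]$ attach the data
$$
\lfloor N\{ty_i\}\rfloor\quad(1\le i<n),\qquad
tu_0+\sum_{1\le i<n}u_i\lfloor ty_i\rfloor\pmod H,
$$
where $\{\cdot\}$ is the fractional part. There are only $Q$ possibilities, so two values of $t$ carry the same data. On subtracting, we obtain an integer $q\in[1,Q]$ and a vector $\bm{a}\in\Z^n$ such that
$$
|qy_i-a_i|<1/N\quad(1\le i<n),\qquad qu_0+\bm{a}\cdot\bm{u}=0,
$$
the integer $a_n$ being supplied by the congruence. Hence $(q\bm{y}-\bm{a})\cdot\bm{u}=q(u_0+\bm{y}\cdot\bm{u})$. Dividing by $H=|u_n|$ and using $N^n\le H^w$, we find that
$$
|qy_n-a_n|\le\frac{n-1}N+N^{n-1}H^{-w}\le\frac nN.
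$$
So $\|q\bm{y}\|\le n/N$, while $q\le Q\ll N^{n-1+n/w}$. By \eqref{Test} with $X=N^{n-1+n/w}$, we get $\sigma(\bm{y})\ge(n-1+n/w)^{-1}>1/n$.
\end{proof}

\subsection{Proof of Theorem \ref{Extremal} modulo Theorem \ref{Exponent}}

If $\omega(A)\le n$, then almost every $\bm{y}\in\mL$ has $\omega(\bm{y})=n$. By Lemma \ref{Transference} such a point has $\sigma(\bm{y})=1/n$, and so belongs to no $\mS_n(\tau)$ with $\tau>1/n$. Thus $\mL$ is extremal.

If $\omega(A)>n$, then every $\bm{y}\in\mL$ has $\omega(\bm{y})>n$, and hence $\sigma(\bm{y})>1/n$. So the sets $\mS_n(1/n+1/k)\cap\mL$ with $k\in\N$ cover $\mL$. They cannot all be null, and $\mL$ is not extremal.\qed

\subsection{Proof of Theorem \ref{Groshev} modulo Theorem \ref{Measure}}

Suppose that \eqref{Critical} holds, which is to say that \eqref{Bad} holds with $w=n$. If $\psi$ is non-increasing and $\sum h^{n-1}\psi(h)<\infty$, then by Theorem \ref{Measure} and Cauchy condensation
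$$
\sum_{k\ge0}\mu_d\big(\mE(2^{k+1},\psi(2^k))\big)\ll\sum_{k\ge0}2^{kn}\psi(2^k)<\infty.
$$
As in \S\ref{ProofExponent}, the Borel-Cantelli lemma shows that \eqref{DualIneq} has only finitely many solutions for almost all $\bm{y}\in\mL$.

Now suppose that \eqref{Critical} fails. Then there are nonzero $\bm{q}_k\in\Z^m$, $k\in\N$, with $|\bm{q}_k|\to\infty$ and $\|A\bm{q}_k^\T\|\le4^{-k}|\bm{q}_k|^{-n}$. (If $\|A\bm{q}^\T\|=0$ for some $\bm{q}\ne\bm{0}$, take $\bm{q}_k=k\bm{q}$.) Put $H_k=|\bm{u}(\bm{q}_k)|$ and
$$
\psi(h):=\sum_{k:\,H_k\ge h}2^{-k}H_k^{-n}.
$$
This function is positive and non-increasing, and $\sum_hh^{n-1}\psi(h)\le\sum_k2^{-k}<\infty$. On the other hand, for any fixed $\bm{y}\in\mL$, \eqref{Lift} gives
$$
\|\bm{y}\cdot\bm{u}(\bm{q}_k)\|\ll4^{-k}H_k^{-n}\le2^{-k}\psi(H_k).
$$
So \eqref{DualIneq} has infinitely many solutions at every point of $\mL$.\qed

\section{Further questions}

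Theorem \ref{Groshev} suggests two questions that our argument does not answer. The first is a specific form of \cite[Problems 5.1 and 5.4]{Hua24}.

\begin{prob}
For $d\ge1$, is \eqref{Critical} also the exact condition for $\mL$ to satisfy the convergence part of Khintchine's theorem on simultaneous approximation?
\end{prob}

\begin{prob}
If $\mL$ satisfies \eqref{Critical} and $d\ge1$, is every submanifold that is nondegenerate in $\mL$ of Groshev type for convergence?
\end{prob}

\end{document}
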